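\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
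\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Slope inequalities for families of Fano linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a vanishing condition on the ambient variety, we decompose the CM degree of a one-parameter family of Fano linear sections of index one into a Hodge-theoretic term and a multiple of the CM degree of a family of ambient Fano varieties. This gives the optimal lower bound for the CM degree of a fibration in prime Fano threefolds of genus $7$, $8$, $9$ or $10$ in terms of the height of its intermediate Jacobian. It also determines the pseudo-effective threshold of the CM line bundle with respect to the Hodge bundle on the K-moduli spaces of these threefolds.
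\end{abstract}

\maketitle

\section{Introduction}

The variation of a family of Fano varieties over a curve can be measured in two ways. K-stability provides the degree of the CM line bundle, which is, up to sign, the top self-intersection number of the relative canonical class. Hodge theory provides the degrees of the Hodge bundles. For families of curves, the optimal comparison of the corresponding numbers is the slope inequality of Xiao \cite{Xiao} and Cornalba--Harris \cite{CH}. For Fano varieties, the CM degree is nonnegative when the general fiber is K-semistable \cite{CP}, and the CM line bundle is ample on the K-moduli space \cite{XZ,LXZ}. Slope inequalities involving direct images of anticanonical sheaves are proved in \cite{CTV}. These results do not involve the Hodge structures of the fibers. We know of no earlier sharp comparison of the two measures for prime Fano threefolds with nontrivial intermediate Jacobian. The difficulty lies in the singular fibers, which are not classified and need not resemble the general fiber.

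We solve this problem for a class of linear sections that contains the prime Fano threefolds of genus $7$ to $10$. Let $C$ be a smooth complex projective curve with function field $K$. A \emph{$\bQ$-Fano family} is a flat projective morphism $\cX\to C$ with connected klt fibers such that $-K_{\cX/C}$ is $\bQ$-Cartier and relatively ample. If the fibers have dimension $n$, its \emph{CM degree} is
\[
\CM(\cX)=-(-K_{\cX/C})^{n+1}.
\]

\begin{defn}\label{defn:section}
Let $n\ge3$ and $k\ge1$. Let $Y$ be a smooth Fano variety of dimension $n+k$ over $K$, and let $L$ be a line bundle with $-K_Y\sim(k+1)L$. We assume that
\begin{equation}\label{eq:hyp}
H^1(Y,T_Y\otimes L^{-2})=0\qquad\text{and}\qquad H^n(Y,\Omega^1_Y)=0.
\end{equation}
A \emph{linear section of index one} is an $n$-dimensional subscheme $X\subseteq Y$ cut out by a $k$-dimensional subspace $W\subseteq H^0(Y,L)$. Suppose that $X$ is smooth and fix an isomorphism $L|_X\cong\omega_X^{-1}$. The normal sequence gives a map
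\[
\kappa\colon W^\vee=H^0(X,N_{X/Y}\otimes L^{-1})\longrightarrow H^1(X,T_X\otimes\omega_X)=H^1(X,\Omega_X^{n-1}),
\]
which is injective by Lemma \ref{lem:vanishing}. On a finite cover $C'\to C$ over which $X$ has semistable reduction, the target extends canonically to a vector bundle $\cE$ (see \S\ref{sec:log}). Let $\cH\subseteq\cE$ be the saturated subbundle defined by the image of $\kappa$. The \emph{Hodge degree} of $X\subseteq Y$ is
\[
h(X)=\frac{\deg\cH}{\deg(C'/C)}.
\]
\end{defn}

Our main result extends every degeneration of $X$ to a degeneration of $Y$ in which the equations are parametrized by the dual of the Hodge bundle.

\begin{thm}\label{thm:main}
Let $\cX\to C$ be a $\bQ$-Fano family whose generic fiber is a smooth linear section $X\subseteq Y$ as in Definition \ref{defn:section}, and put $V=(-K_X)^n$. Replace $C$ by a finite cover over which $X$ has semistable reduction. Then there is a $\bQ$-Fano family $\cY\to C$ with generic fiber $Y$, containing $\cX$, such that
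\begin{equation}\label{eq:formula}
\CM(\cX)=\frac{nV}{k+1}\,h(X)+\frac{\CM(\cY)}{(k+1)^{n+k+1}}.
\end{equation}
In particular, if $Y$ is geometrically K-semistable, then
\begin{equation}\label{eq:slope}
\CM(\cX)\ge\frac{nV}{k+1}\,h(X).
\end{equation}
\end{thm}

No stability assumption is imposed on the fibers of $\cX$. The theorem applies, for example, to complete intersections of $k$ hypersurfaces of degree $d$ in $\bP^{(k+1)d-1}$, provided that their dimension is at least three. For homogeneous ambient spaces the inequality is sharp, and equality strongly restricts the singular fibers.

\begin{thm}\label{thm:equality}
In Theorem \ref{thm:main}, suppose that $Y=\Sigma_K$ for a complex rational homogeneous variety $\Sigma$.
\begin{enumerate}
\item If equality holds in \eqref{eq:slope}, then every fiber of $\cX\to C$ is a K-semistable linear section of $\Sigma$.
\item Equality holds in \eqref{eq:slope} if $\cX\subseteq\Sigma\times C$ is a family of linear sections whose total space is smooth and whose fibers have at worst ordinary double points.
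\end{enumerate}
\end{thm}

By Mukai's theorem \cite{Muk,BKM}, a smooth prime Fano threefold of genus $g\in\{7,8,9,10\}$ is a linear section of the homogeneous variety $\Sigma_g$ in the following table. Its codimension $k$ equals its Hodge number $h^{2,1}$. We put $\sigma_g=3(2g-2)/(k+1)$.
\[
\begin{array}{c|cccc}
g&7&8&9&10\\ \hline
\Sigma_g&\mathrm{OG}_+(5,10)&\mathrm{Gr}(2,6)&\mathrm{LG}(3,6)&G_2/P_2\\
k&7&5&3&2\\
\sigma_g&9/2&7&12&18
\end{array}
\]

\begin{cor}\label{cor:threefold}
Let $\cX$ be a normal projective fourfold and let $\cX\to C$ be a fibration such that $-K_{\cX/C}$ is $\bQ$-Cartier and relatively ample. Suppose that the general fiber is a smooth prime Fano threefold of genus $g\in\{7,8,9,10\}$. Let $h$ be the stable height of the family of intermediate Jacobians, that is, the degree of its Hodge bundle after semistable reduction divided by the degree of the base change. Then
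\[
-(K_{\cX/C})^4\ge\sigma_g\,h,
\]
and the constant $\sigma_g$ is optimal.
\end{cor}

There is a corresponding statement about divisors on moduli spaces. A general prime Fano threefold of genus $g\le10$ is K-stable \cite{ACC}. Let $M^{\rm K}_g$ be the irreducible component of the K-moduli space containing these threefolds. Choose a projective resolution $\widetilde M_g\to M_g^{\rm K}$ on which the period map to the Satake compactification of the moduli space of abelian varieties is a morphism. Denote by $\lambda_{\CM}$ and $\lambda$ the pullbacks to $\widetilde M_g$ of the CM and Hodge $\bQ$-line bundles.

\begin{cor}\label{cor:moduli}
For $g\in\{7,8,9,10\}$, the class $\lambda_{\CM}-s\lambda$ is pseudo-effective if and only if $s\le\sigma_g$.
\end{cor}

In genus $12$ the intermediate Jacobian is trivial. Our argument does not cover the remaining genera.

\begin{que}
What is the optimal constant in Corollary \ref{cor:threefold} for $2\le g\le6$?
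\end{que}

To prove Theorem \ref{thm:main}, we view the cone over $Y$ as a deformation of negative degree of the cone over $X$. This point of view goes back to Pinkham \cite{Pin}. See also \cite{CDS} for the reconstruction of extensions from first order data, and \cite{Bea} for the role of $H^1(T_X\otimes\omega_X)=H^{2,1}(X)$ for Fano threefolds. It is easy to fill in the family of ambient varieties with cones over the special fibers. We then modify this filling, in the manner of Langton's semistable reduction \cite{Lan}, until the lattice of equations is dual to the Hodge lattice. The main point is that the process cannot stop earlier. Before that stage, the Kodaira--Spencer class of the deformation is divisible by the uniformizer, because logarithmic forms pull back under rational maps.

\section{Preliminary}

\subsection{Notation and conventions}

The ground field is $\bC$. We follow \cite{KM} for singularities of pairs and \cite{Xu} for K-stability. In local arguments, $O$ is the local ring of a point $b\in C$ and $t$ is a uniformizer. Schemes of finite type over $O$ are spread out over a neighborhood of $b$ when we apply results about varieties. The subscripts $K$ and $0$ denote generic and special fibers. We write $\iota_\theta$ for contraction with a vector field $\theta$.

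The hypothesis \eqref{eq:hyp} is used only through the following lemma.

\begin{lem}\label{lem:vanishing}
In Definition \ref{defn:section}, the map $\kappa$ is injective. If $Z\supset X$ is a smooth variety of dimension $n+1$ cut out by a hyperplane of $W$, then $H^1(Z,\Omega_Z^n)=0$.
\end{lem}

\begin{proof}
We claim that the groups
\[
H^j(Y,T_Y\otimes L^{-1-j})=H^j(Y,\Omega_Y^{n+k-1}\otimes L^{k-j}),\qquad 0\le j\le k,
\]
vanish. For $j=0$ this is Wahl's theorem \cite{Wahl}, since $\dim Y\ge2$ and $(Y,L)$ is not a projective space with its hyperplane bundle. For $j=1$ and $j=k$ it follows from \eqref{eq:hyp} and Serre duality. For $1<j<k$ it is Nakano vanishing.

The Koszul complexes of $X$ and $Z$ now give
\[
H^0(X,T_Y|_X\otimes L^{-1})=0,\qquad H^1(Z,T_Y|_Z\otimes L^{-2})=0.
\]
Both assertions follow from the normal sequences, since $\Omega_Z^n\cong T_Z\otimes L^{-2}$ and $H^0(Z,L^{-1})=0$.
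\end{proof}

\subsection{CM degree}

The CM degree is multiplied by the degree under finite base change. We use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.8]{CP} A $\bQ$-Fano family over $C$ with K-semistable geometric generic fiber has nonnegative CM degree.
\item \cite{LX} Let $\cX\to C$ be a flat projective morphism with $\cX$ normal, with $-K_{\cX/C}$ $\bQ$-Cartier and relatively ample, and with general fiber a klt Fano variety of dimension $n$. There are a finite cover $C'\to C$ and a $\bQ$-Fano family $\cX'\to C'$, with the same generic fiber as $\cX\times_CC'$, such that
\[
\CM(\cX')\le-\deg(C'/C)\,(-K_{\cX/C})^{n+1}.
\]
\item \cite[Theorem 1.1]{BX} Suppose that two $\bQ$-Fano families over a pointed curve are isomorphic away from the marked point. If one special fiber is K-semistable and the other is K-polystable, then the first degenerates to the second by a special test configuration.
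\end{enumerate}
\end{thm}

The next lemma is a familiar part of the principle that K-semistable fillings minimize the CM degree. We include a proof.

\begin{lem}\label{lem:decrease}
Suppose that a $\bQ$-Fano family $\cX\to C$ has a K-unstable fiber. There are a finite cover $C'\to C$ and a $\bQ$-Fano family $\cX'\to C'$, with the same generic fiber as $\cX\times_CC'$, such that $\CM(\cX')<\deg(C'/C)\,\CM(\cX)$.
\end{lem}

\begin{proof}
By \cite{LX}, the unstable fiber $X_0$ has a special test configuration with negative Futaki invariant. Embed $\cX$ near $X_0$ by a sufficiently divisible multiple of $-K_{\cX/C}$. We obtain an arc $\gamma$ in a Hilbert scheme, and the test configuration is induced by a one-parameter subgroup $\rho$ of the general linear group.

Take a cover with large ramification index $e$ at a point above $b$, and let $\tau$ be a uniformizer there. Then $\gamma(\tau)\equiv\gamma(0)\pmod{\tau^e}$. Hence, for $e\gg0$, the arcs $\rho(\tau)\gamma(\tau)$ and $\rho(\tau)\gamma(0)$ have the same limit. Define $\cX'$ near this point by the first of these arcs, and leave the family unchanged elsewhere. Its fibers are klt. They are also irreducible, so $-K_{\cX'/C'}$ is still proportional to the polarization over $C'$. Thus $\cX'$ is a $\bQ$-Fano family.

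The CM degree is computed by a linearized $\bQ$-line bundle on the Hilbert scheme (see \cite[\S3]{CP}), a multiple of which is a difference of two very ample linearized line bundles. For either of these bundles, the change of degree is determined by the order in $\tau$ of $\rho(\tau)\widetilde\gamma(\tau)$, where $\widetilde\gamma$ is a nonvanishing lift of $\gamma$ to the affine cone. For $e\gg0$ this equals the order of $\rho(\tau)\widetilde\gamma(0)$. So the change of CM degree is the same as for the constant family with fiber $X_0$. The latter is the CM degree of the compactified test configuration, which is negative.
\end{proof}

\subsection{Anticanonical cones}\label{sec:cones}

Let $\cX$ be a $\bQ$-Fano family over $O$, and put
\[
\cA=\bigoplus_{m\ge0}H^0(\cX,-mK_{\cX/O}).
\]
This is a finitely generated $O$-algebra and a free $O$-module. The sheaves $\cO_\cX(-mK_{\cX/O})$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}, so their restrictions to $X_0$ are reflexive. By Kawamata--Viehweg vanishing, $A_0=\cA/t\cA$ is therefore the anticanonical ring of $X_0$.

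We also use the standard dictionary between graded rings and orbifold cones \cite{Kol}. Let $P$ be a normal positively graded $\bC$-algebra of finite type, and suppose that $\bG_m$ acts freely on $\Spec P$ outside codimension two. Then $P$ is the section ring of an ample $\bQ$-Cartier Weil divisor $D$ on $\Proj P$. For $r>0$, the ring $P$ has rational Gorenstein singularities and a canonical module generated in degree $r$ if and only if $\Proj P$ is klt and $-K_{\Proj P}\sim rD$.

This applies to $A_0$ with $r=1$. Over the smooth locus of $\cX/O$, the punctured cone is the complement of the zero section in $\omega_{\cX/O}$. If $\alpha$ is its tautological $n$-form, then $\Omega_\cA=d\alpha$ generates $\omega_{\cA/O}$, and its contraction with the Euler vector field is $\alpha$.

\begin{lem}\label{lem:derivation}
The anticanonical ring $A_0$ of a klt Fano variety $X_0$ of dimension $n\ge2$ has no nonzero derivation of negative degree.
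\end{lem}

\begin{proof}
On the smooth locus $U$ of $X_0$, a derivation of degree $-j$ gives a section of an extension of $T_U\otimes\omega_U^j$ by $\omega_U^j$. For $j\ge1$ the latter bundle has no nonzero sections. The former is $\Omega_U^{n-1}\otimes\omega_U^{j-1}$.

If $j=1$, it has no nonzero sections because a rationally connected klt variety has no nonzero reflexive forms of positive degree \cite[Theorem 5.1]{GKKP}, and $X_0$ is rationally connected \cite{Zha}. If $j\ge2$, a nonzero section would embed the ample $\bQ$-Cartier sheaf $\cO_{X_0}(-(j-1)K_{X_0})$ into $\Omega_{X_0}^{[n-1]}$. This contradicts the Bogomolov--Sommese theorem \cite[Theorem 7.2]{GKKP}, by which such a subsheaf has Iitaka dimension at most $n-1$.
\end{proof}

\subsection{Logarithmic forms}\label{sec:log}

An \emph{snc pair over $O$} is a regular scheme $M$, flat and quasi-projective over $O$, together with a reduced simple normal crossing divisor $D$ containing the support of $M_0$. We set
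\[
\Omega^p_{M/O}(\log D)=\bigwedge\nolimits^p\Big(\Omega^1_M(\log D)\big/\cO_M\tfrac{dt}{t}\Big).
\]
These sheaves are locally free. The pair is \emph{semistable} if $M$ is projective over $O$ and $M_0$ is reduced. A smooth projective variety over $K$ with a smooth divisor extends to a semistable pair after a finite base change \cite[Theorem 7.17]{KM}.

If $(M,M_0)$ is semistable, then by Steenbrink \cite{Ste76,Ste77} the modules
\[
H^q(M,\Omega^p_{M/O}(\log M_0))
\]
are free, and they are the Hodge graded pieces of Deligne's canonical extension. They depend only on $M_K$, and these lattices commute with finite base change. The bundle $\cE$ in Definition \ref{defn:section} is the case $(p,q)=(n-1,1)$.

\begin{lem}\label{lem:pullback}
Let $(M,D)$ and $(\cZ,G)$ be snc pairs over $O$, with $\cZ$ projective over $O$. Let $\pi\colon M_K\to\cZ_K$ be a morphism with $\pi^{-1}(G_K)\subseteq D_K$ as sets. For every $\eta\in H^q(\cZ,\Omega^p_{\cZ/O}(\log G))$, the class $\pi^*\eta_K$ extends to a class in $H^q(M,\Omega^p_{M/O}(\log D))$.
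\end{lem}

\begin{proof}
Choose a projective birational morphism $\mu\colon M'\to M$, an isomorphism over $M_K$, such that $\pi$ extends to $M'$ and $(M',D')$ is an snc pair, where $D'=\mu^{-1}(D)_{\rm red}$. Then $\eta$ pulls back to $H^q(M',\Omega^p_{M'/O}(\log D'))$.

Since $\mu$ is an isomorphism outside $D$, the natural map
\[
\Omega^p_M(\log D)\to R\mu_*\Omega^p_{M'}(\log D')
\]
is an isomorphism for every $p$; see \cite{EV} or \cite[Theorem 31.1(i)]{MP}. The same holds for relative forms, by induction on $p$ using the exact sequence
\[
0\to\Omega^{p-1}_{M/O}(\log D)\xrightarrow{\ \wedge\, dt/t\ }\Omega^p_M(\log D)\to\Omega^p_{M/O}(\log D)\to0
\]
and its analogue on $M'$. Hence the class descends to $M$.
\end{proof}

\section{Proofs}

We first construct the family $\cY$ over $O$. Suppose that $X$ has semistable reduction. Let $\cA$ be as in \S\ref{sec:cones} and let $R=\bigoplus_{m\ge0}H^0(Y,L^m)$. Choose a basis $f_1,\dots,f_k$ of $W$ dual to an $O$-basis of the lattice $\kappa^{-1}(\cH_b)\subseteq W^\vee$. By Kodaira vanishing, $R$ is Cohen--Macaulay. So $R$ is free over $K[f]=K[f_1,\dots,f_k]$, and $R/(f)=\cA\otimes K$.

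Let $u\ge0$ be an integer and put $y_i=t^{-u}f_i$. A \emph{model of level $u$} is a finitely generated graded $O$-subalgebra $\cR\subseteq R$ containing $y_1,\dots,y_k$ such that $\cR\otimes K=R$, the module $\cR$ is free over $O[y]$, and $R\to R/(f)$ induces an isomorphism $\cR/(y)\cong\cA$. A model of level $u$ becomes a model of level $eu$ after a base change with ramification index $e$. We need a model of level zero. The key step is that models of positive level have a split special fiber.

\begin{lem}\label{lem:split}
Let $\cR$ be a model of level $u>0$ and put $R_0=\cR/t\cR$. Then $R_0\to A_0$ has a unique section as a homomorphism of graded $\bC$-algebras.
\end{lem}

\begin{proof}
We first restrict the deformation to a line. Let $c\in\bC^k\subseteq W^\vee$ be general, and put
\[
\cS=\cR\otimes_{O[y]}O[z],\qquad y_i\mapsto c_iz.
\]
By Bertini's theorem and the Zariski density of $\bC^k$ in $W^\vee$, the ring $\cS_K$ is the section ring of a smooth variety $Z\subseteq Y$ in which $X$ is the divisor $z=0$. The ring $S_0=\cS/t\cS$ is normal and Gorenstein, because it is graded and its quotient by the nonzerodivisor $z$ is $A_0$. We claim that
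\begin{equation}\label{eq:claim}
S_0\text{ has a derivation $\theta$ of degree $-1$ with }\theta(z)=1.
\end{equation}
Finite base change does not affect $S_0$. We may thus assume that $(Z,X)$ has a semistable model $(\cZ,G)$, where $G=\cX'+\cZ_0$ and $\cX'$ is the closure of $X$.

\smallskip
\emph{Step 1: the Kodaira--Spencer class.}
Let $M\subseteq\Spec\cS$ be the smooth locus of $z\colon\Spec\cS\to\bA^1_O$, with the vertex section removed. Then $(M,\{tz=0\})$ is an snc pair, and $M_K$ is the punctured cone over $Z$. Denote its projection by $\pi\colon M_K\to Z$.

The complement of $M_0$ in $\Spec S_0$ is a closed cone whose intersection with $z=0$ has dimension at most $n-1$, since $A_0$ is normal. So this complement has dimension at most $n$, and hence codimension at least two.

Let $\cT=T_{M/\bA^1_O}$ and let $\varepsilon\in H^1(M,\cT)$ be the class of
\begin{equation}\label{eq:KS}
0\to\cT\to T_{M/O}\xrightarrow{\ dz\ }\cO_M\to0.
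\end{equation}
The $\bG_m$-action grades the cohomology of $\cT$, and $\varepsilon$ has degree $-1$.

A section of $\cT|_{M_0}$ of negative degree extends, by normality, to a derivation of $S_0$ that kills $z$. If it were nonzero, dividing by the largest possible power of $z$ and reducing modulo $z$ would contradict Lemma \ref{lem:derivation}. The cohomology sequence for multiplication by $t$ therefore shows that
\begin{equation}\label{eq:torsion}
H^1(M,\cT)_{-1}\text{ has no $t$-torsion.}
\end{equation}

\smallskip
\emph{Step 2: comparison with a Hodge class.}
Let $\Omega$ be the homogeneous generator of $\omega_{\cS/O}$ for which $\Omega/z$ has residue $\Omega_\cA$. It has degree $2$. Let $E$ be the Euler vector field. On the preimages of an affine open cover of $Z$, choose vector fields $\theta_i$ of degree $-1$ with $\theta_i(z)=1$. The differences $\theta_{ij}=\theta_i-\theta_j$ represent $\varepsilon|_{M_K}$. The forms
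\[
\eta_{ij}=\iota_E\,\iota_{\theta_{ij}}(\Omega/z)
\]
have degree zero and are killed by $\iota_E$. They have logarithmic poles along $z=0$, since $E$ and $\theta_{ij}$ are tangent to this divisor. Thus they descend to $Z$ and define a class $\eta\in H^1(Z,\Omega_Z^n(\log X))$. Contracting the identity $dz\wedge\iota_{\theta_{ij}}\Omega=0$ with $E$ gives
\begin{equation}\label{eq:contract}
dz\wedge\eta_{ij}=\iota_{\theta_{ij}}\Omega.
\end{equation}

The residue of $\eta_{ij}$ along $X$ is $\pm\iota_{\theta_{ij}}\alpha$, where $\alpha$ is the tautological form of \S\ref{sec:cones}. Since $\theta_i(f_l)=t^uc_l$, the images of the $\theta_i$ in $T_Y|_X\otimes L^{-1}$ are local lifts of the section $t^uc$ of $N_{X/Y}\otimes L^{-1}$. Hence
\[
\Res(t^{-u}\eta)=\pm\kappa(c)\in\cH_b\subseteq H^1(\cX',\Omega^{n-1}_{\cX'/O}(\log\cX'_0)).
\]
Consider the residue sequence
\[
0\to\Omega^n_{\cZ/O}(\log\cZ_0)\to\Omega^n_{\cZ/O}(\log G)\to\Omega^{n-1}_{\cX'/O}(\log\cX'_0)\to0.
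\]
The image of $\kappa(c)$ in $H^2(\cZ,\Omega^n_{\cZ/O}(\log\cZ_0))$ vanishes over $K$. This module is free, so the image is zero. Consequently $\Res(t^{-u}\eta)$ lifts to a class $\eta'\in H^1(\cZ,\Omega^n_{\cZ/O}(\log G))$. By Lemma \ref{lem:vanishing}, the residue map on $H^1$ is injective over $K$. Therefore $\eta=t^u\eta'_K$.

\smallskip
\emph{Step 3: proof of \eqref{eq:claim}.}
By Lemma \ref{lem:pullback}, the class $\pi^*\eta'_K$ extends to $H^1(M,\Omega^n_{M/O}(\log\{tz=0\}))$. Wedge product with $dz$ maps the coefficient sheaf onto $dz\wedge\Omega^n_{M/O}$, and contraction with $\Omega$ identifies $\cT$ with the latter sheaf. By \eqref{eq:contract}, we obtain $\varepsilon'\in H^1(M,\cT)$ such that $\varepsilon=t^u\varepsilon'$ on $M_K$. We may replace $\varepsilon'$ by its component of degree $-1$. Cohomology commutes with inverting $t$, so \eqref{eq:torsion} gives $\varepsilon=t^u\varepsilon'$ on $M$.

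As $u>0$, the sequence \eqref{eq:KS} splits on $M_0$. A splitting is a vector field $\theta$ with $\theta(z)=1$. It extends to $\Spec S_0$ by normality, and its component of degree $-1$ proves \eqref{eq:claim}.

The derivation $\theta$ is locally nilpotent, since it has negative degree. The formula
\[
a\longmapsto\sum_{i\ge0}\frac{(-z)^i}{i!}\,\theta^i(a)
\]
defines a graded ring endomorphism of $S_0$ that kills $z$ and is the identity modulo $z$. So it induces a graded section $A_0\to S_0$.

\smallskip
\emph{Step 4: from lines to $R_0$.}
Let $I=(y)\subseteq R_0$, so that $I^m/I^{m+1}=A_0\otimes\bC[y]_m$. For $m\ge1$, two graded sections $A_0\to R_0/I^{m+1}$ that agree modulo $I^m$ differ by a collection of derivations of $A_0$ of degree $-m$. By Lemma \ref{lem:derivation} and induction, graded sections into $R_0/I^m$ are unique. The same holds for $S_0/(z^m)$.

Suppose that a graded section $A_0\to R_0/I^m$ has been constructed. The obstruction to lifting it to $R_0/I^{m+1}$ is an element
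\[
o\in T^1(A_0)_{-m}\otimes\bC[y]_m,
\]
where $T^1(A_0)$ is the module of first order deformations. Its value $o(c)$ is the obstruction to lifting the induced section $A_0\to S_0/(z^m)$ one step further. For general $c$, this section is, by uniqueness, the truncation of the section found in Step 3. Thus $o(c)=0$ for general $c$, and so $o=0$. We obtain compatible sections for all $m$. They define a section into $R_0$, since $I^m$ is zero in degrees less than $m$.
\end{proof}

\begin{prop}\label{prop:model}
There is a model of level zero.
\end{prop}

\begin{proof}
Fix homogeneous generators $a=(a_1,\dots,a_l)$ of $\cA$ of positive degree, and homogeneous generators $g_1,\dots,g_p$ of the ideal of relations among them. Fix also a set $B$ of exponents such that the monomials $a^\beta$, $\beta\in B$, form an $O$-basis of $\cA$.

Let $x=(x_1,\dots,x_l)$ be homogeneous lifts of the $a_i$ to $R$. The elements $f^\nu x^\beta$, with $\nu\in\bZ_{\ge0}^k$ and $\beta\in B$, form a $K$-basis of $R$. Write
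\[
g_j(x)=\sum_{\nu\ne0,\ \beta\in B}c_{j\nu\beta}\,f^\nu x^\beta,\qquad
u(x)=\max\Big\{0,\ \max_{j,\nu,\beta}\frac{-\ord_t c_{j\nu\beta}}{|\nu|}\Big\}.
\]
Since $1\le|\nu|\le\deg g_j$, the numbers $u(x)$ have a common denominator independent of $x$. We can therefore choose $x$ so that $u=u(x)$ is minimal.

Suppose for the moment that $u$ is an integer. Put $y=t^{-u}f$ and $\cR=O[x,y]\subseteq R$. Then $g_j(x)\in(y)\cR$ for every $j$. By induction on the degree, the elements $y^\nu x^\beta$ span $\cR$ over $O$. They are linearly independent, so $\cR$ is a model of level $u$. It remains to show that $u=0$.

Assume that $u>0$, not necessarily an integer. Choose $e\ge1$ with $eu\in\bZ$, and let $O'=O[\tau]$ with $\tau^e=t$. Put $y=\tau^{-eu}f$. By the preceding paragraph, $\cR'=O'[x,y]$ is a model of level $eu$ over $O'$. Lemma \ref{lem:split} gives a unique graded section $\sigma\colon A_0\to\cR'/\tau\cR'$.

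The Galois group $\mu_e$ acts on $\cR'$, preserves the ideal $(y)$, and acts trivially on $A_0$. By uniqueness, the image of $\sigma$ is fixed pointwise. Averaging over $\mu_e$, we can lift $\sigma(a_i\bmod t)$ to an invariant homogeneous element $x_i'\in x_i+(y)\cR'$. Then $x_i'\in R$ is another lift of $a_i$. The elements $y^\nu(x')^\beta$ form an $O'$-basis of $\cR'$, and $g_j(x')\in\tau\cR'$ because $\sigma$ is a ring homomorphism. Hence the coefficients for $x'$ satisfy
\[
\ord_t c'_{j\nu\beta}+u|\nu|>0.
\]
This gives $u(x')<u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We now write $\cA$ for the sheaf of anticanonical algebras of $\cX\to C$. Over a sufficiently small open subset of $C$, a single choice of $x$ and $f$ gives models of level zero at all points, by the spanning argument in Proposition \ref{prop:model}. At each of the finitely many remaining points, choose a model of level zero by that proposition. These lattices in $R$ define a finitely generated sheaf $\cR$ of graded $\cO_C$-algebras. It comes with an inclusion $\cH^\vee\subseteq\cR_1$, it is locally free over $\Sym\cH^\vee$, and $\cR/(\cH^\vee)=\cA$.

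Let $\cY=\Proj_C\cR$, and let $\cL$ be its tautological $\bQ$-Cartier divisor class. Then $\cY$ is flat over $C$, has generic fiber $Y$, and contains $\cX$, with $\cL|_\cX=-K_{\cX/C}$.

Let $R_0$ be a fiber of $\cR$. Its quotient by a regular sequence of $k$ elements of degree one is $A_0$. Rational singularities deform \cite{Elk}, so $R_0$ has rational Gorenstein singularities. Its canonical module is generated in degree $k+1$. Moreover, $\bG_m$ acts freely on $\Spec R_0$ outside codimension two. Indeed, a subvariety of codimension at most one fixed by a nontrivial subgroup would give such a subvariety of $\Spec A_0$. By \S\ref{sec:cones}, $\Proj R_0$ is a klt Fano variety.

All fibers of $\cY\to C$ are integral and $-K_Y\sim(k+1)L$. Hence $-K_{\cY/C}-(k+1)\cL$ is pulled back from $C$, and $\cY$ is a $\bQ$-Fano family. Near the smooth locus of $\cX\to C$, the subscheme $\cX$ is the zero scheme of a regular section of $\cH\otimes\cO_\cY(\cL)$. Adjunction there gives
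\begin{equation}\label{eq:canonical}
-K_{\cY/C}\equiv(k+1)\cL+hF,
\end{equation}
where $h=\deg\cH$ and $F$ is the class of a fiber.

Put $N=n+k$. The bundle $\cR_m$ has a filtration with quotients $\Sym^j\cH^\vee\otimes\cA_{m-j}$. Thus
\[
\sum_m(\deg\cR_m)q^m=\frac{\sum_m(\deg\cA_m)q^m}{(1-q)^k}-\frac{hq\sum_m(\rk\cA_m)q^m}{(1-q)^{k+1}}.
\]
Multiply by $(1-q)^{N+2}$ and let $q\to1$. By asymptotic Riemann--Roch,
\[
\cL^{N+1}=(-K_{\cX/C})^{n+1}-hV=-\CM(\cX)-hV.
\]
Since $\cL^N\cdot F=V$, it follows from \eqref{eq:canonical} that
\[
\frac{\CM(\cY)}{(k+1)^{N+1}}=-\cL^{N+1}-\frac{N+1}{k+1}hV=\CM(\cX)-\frac{n}{k+1}hV.
\]
This is \eqref{eq:formula}. The inequality \eqref{eq:slope} follows from Theorem \ref{thm:known}(1). Both of its sides are multiplied by the degree under base change, so it also holds over the original curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
The variety $\Sigma$ is K\"ahler--Einstein, hence K-polystable, and $H^1(\Sigma,T_\Sigma)=0$.

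Suppose that equality holds in \eqref{eq:slope}. The Hodge degree depends only on the generic fiber. So Lemma \ref{lem:decrease} and \eqref{eq:slope} show that every fiber of $\cX$ is K-semistable. By \eqref{eq:formula} we also have $\CM(\cY)=0$. Lemma \ref{lem:decrease} and Theorem \ref{thm:known}(1) then show that every fiber of $\cY$ is K-semistable. Comparing $\cY$ with $\Sigma\times C$ by Theorem \ref{thm:known}(3), we see that each fiber degenerates to $\Sigma$ by a test configuration. As $\Sigma$ is rigid, each fiber is isomorphic to $\Sigma$. The restriction of $\cL$ corresponds to $L$, because the Picard group of $\Sigma$ is torsion-free. This proves (1).

For (2), let $\cW\subseteq H^0(\Sigma,L)\otimes\cO_C$ be the rank $k$ subbundle of equations of $\cX$, and put $m=-\deg\cW$. Then $[\cX]=L^k+mL^{k-1}F$ and $-K_{\cX/C}\equiv L-mF$. Consequently $\CM(\cX)=nVm$. By \eqref{eq:slope}, it suffices to prove that $h(X)\ge(k+1)m$.

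Take a double cover $C'\to C$ branched at all critical values. At a node, the pullback $\cX'$ of $\cX$ is \'etale locally the cone
\[
Q(x_0,\dots,x_n)=\tau^2,
\]
where $Q$ is a nondegenerate quadratic form and $\tau$ is a parameter on $C'$. Blowing up these points gives a semistable model $\widetilde\cX$. We have $\omega_{\cX/C}=L^{-1}\otimes\det\cW^\vee$. Hence the normal sequence gives, over the generic point of $C'$, an injective map
\begin{equation}\label{eq:nodalmap}
(\cW^\vee\otimes\det\cW^\vee)_{C'}\dashrightarrow\cE
\end{equation}
with the same image as $\kappa$. Its source has degree $2(k+1)m$, so it is enough to show that it is regular.

Work over the local ring $O$ of a critical value on $C'$, and put $\mathcal F=\Omega^{n-1}_{\widetilde\cX/O}(\log\widetilde\cX_0)$. A section of the source of \eqref{eq:nodalmap} defines a class in $H^1(\widetilde\cX\setminus P,\mathcal F)$, where $P$ is the exceptional divisor. The obstruction to extending it to $\widetilde\cX$ lies in $H^2_P(\widetilde\cX,\mathcal F)$ and can be computed \'etale locally at each node.

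Near a node, our class is the contraction of a relative volume form with the restriction of a local section of $\mathcal{E}xt^1(\Omega^1_{\cX'/O},\cO_{\cX'})$. This sheaf is generated by the first order deformation that adds a constant to $Q-\tau^2$. For the standard grading of the cone, that deformation has degree $-2$, and the relative volume form has degree $n-1$. So our class is a regular function times a homogeneous class $\xi$ of degree $n-3\ge0$.

The blowup of the cone is the total space of $\cO(-1)$ over the exceptional quadric $P$. The sheaf $\mathcal F$ has local frames of $\bG_m$-invariant forms, so it is the pullback of a bundle $\cG$ on $P$. Its first cohomology on the punctured cone is $\bigoplus_{j\in\bZ}H^1(P,\cG(j))$, and the summands with $j\ge0$ form its first cohomology on the blowup. Thus $\xi$ extends, the obstruction vanishes, and \eqref{eq:nodalmap} is regular.
\end{proof}

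\begin{proof}[Proof of Corollary \ref{cor:threefold}]
We first check \eqref{eq:hyp} for $\Sigma_g$. The second condition holds because a rational homogeneous variety has only diagonal Hodge numbers.

For the first we use Bott's theorem, with Bourbaki's numbering of the fundamental weights $\varpi_i$. For $g=7,8,9$ the tangent bundle is irreducible, with highest weight $\varpi_2$, $\varpi_1+\varpi_5$ and $2\varpi_1$, respectively. For $g=10$ it is an extension of $L$ by the irreducible bundle with highest weight $3\varpi_1-\varpi_2$, and $H^1(L^{-1})=0$. Twist these four irreducible bundles by $L^{-2}$ and apply the shifted action of the reflection at the marked node. We obtain the weights
\[
\varpi_2-\varpi_3,\qquad \varpi_5-\varpi_3,\qquad 2\varpi_1-2\varpi_2,\qquad \varpi_2-3\varpi_1.
\]
None is dominant, so $H^1(\Sigma_g,T_{\Sigma_g}\otimes L^{-2})=0$.

By Theorem \ref{thm:known}(2), we may assume that $\cX$ is a $\bQ$-Fano family. By Mukai's theorem, after a further finite base change its generic fiber is a linear section of $(\Sigma_g)_K$. Since $\kappa$ is injective and $k=h^{2,1}(X)$, we have $\cH=\cE$. This is the Hodge bundle of the intermediate Jacobian, so $h(X)=h$. The required inequality is now \eqref{eq:slope} with $n=3$ and $V=2g-2$.

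Finally, take a Lefschetz pencil of hyperplane sections of a general four-dimensional linear section of $\Sigma_g$. Its total space is smooth and has CM degree $3(2g-2)>0$. It attains equality by Theorem \ref{thm:equality}(2), so $\sigma_g$ cannot be increased.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
Let $\Gamma\subseteq\widetilde M_g$ be an irreducible curve through a general point. By the properness theorem for K-moduli \cite{LXZ}, a finite cover of its normalization carries a family of K-semistable threefolds inducing the given map to $M_g^{\rm K}$. On this cover, the degrees of $\lambda_{\CM}$ and $\lambda$ are the CM degree of the family and the stable height of its intermediate Jacobian. Corollary \ref{cor:threefold} gives $(\lambda_{\CM}-\sigma_g\lambda)\cdot\Gamma\ge0$. By \cite{BDPP}, the class $\lambda_{\CM}-\sigma_g\lambda$ is pseudo-effective. Since $\lambda$ is nef, so is $\lambda_{\CM}-s\lambda$ pseudo-effective for every $s\le\sigma_g$.

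Conversely, the Lefschetz pencils used above have K-semistable fibers by Theorem \ref{thm:equality}. They therefore give curves $\Gamma$ through a very general point of $\widetilde M_g$ with
\[
\lambda_{\CM}\cdot\Gamma=\sigma_g\,\lambda\cdot\Gamma>0.
\]
A pseudo-effective class has nonnegative degree on a curve through a very general point. Hence $\lambda_{\CM}-s\lambda$ is not pseudo-effective for $s>\sigma_g$.
\end{proof}

\end{document}
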